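# The Arity Hierarchy of First-Order Dynamic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic program in the framework DynFO keeps the answer to a query up to date with first-order update rules and stored auxiliary relations. Does a higher arity of these relations allow more queries to be maintained, even if the input is a graph and the answer is a single bit? For quantifier-free rules it does. For first-order rules, an infinite hierarchy was known only for inputs whose arity is more than three times that of the auxiliary relations.

We show that on Boolean graph queries, arity $k$ is stronger than arity $k-1$ for history independent programs, for every $k\ge2$. For unrestricted programs the hierarchy is infinite, and with built-in arithmetic it is strict at every level, unless all of linear parallel time can be simulated in polynomial time within one fixed polynomial space bound. With no assumption on programs or complexity classes, we separate arity $k$ from arity $k-1$ on inputs of arity $k$. An unconditional infinite hierarchy for unrestricted programs on graphs remains open.

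## 1. Introduction

Suppose that edges are inserted into and deleted from a directed graph, and that we want to know at all times whether two distinct nodes have an odd number of common out-neighbours. First-order logic cannot express this property [Ajt83, FSS84]. But if a relation $P$ stores all such pairs, then a first-order rule keeps it correct when a new edge $(a,b)$ arrives:

$$\textbf{update } P(x,y) \textbf{ as } x\neq y\wedge\Big(P(x,y)\oplus\big((x=a\wedge E(y,b))\vee(y=a\wedge E(x,b))\big)\Big).$$

The same rule handles the deletion of an edge. So the query belongs to the class DynFO of Patnaik and Immerman [PI97], which consists of the queries that first-order rules can maintain with the help of auxiliary relations.

For $k$ nodes instead of two, the analogous program stores a relation of arity $k$. The input is still a graph and the answer is still one bit, but the program now uses $n^k$ bits of storage. Is such a growth ever necessary?

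Arity is the basic measure of space in dynamic complexity, and the question goes back to Dong and Su [DS98]. They found a query that needs auxiliary arity $k$, but its input relation has arity $6k+1$. They asked whether the input arity can be lowered to $3k$, to $k$, or to $2$. Dong and Zhang [DZ00] reached $3k+1$. Vortmeier and Zeume [VZ21] settled the corresponding problem for quantifier-free rules on Boolean graph queries, and posed the first-order case as an open question.

The known first-order separations work because the auxiliary data are smaller than the input. On graphs this fails from arity two on, so other arguments are needed. We give three results.

The first concerns *history independent* programs, whose auxiliary relations depend only on the current input. They are also called deterministic or memoryless. The program above is of this kind, and undirected reachability has such a program as well [GS12]. Separations for small arities are due to Dong and Su [DS97]. We separate all further levels with variants of reachability in acyclic graphs.

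**Theorem 1.1.** *For every $k\ge2$, the Boolean graph query $\mathrm{ThickPath}_k$ has a history independent DynFO program of arity $k$, but none of arity $k-1$. The lower bound holds for all programs with invariant initialisation.*

The second result concerns unrestricted programs. Let $\mathrm{FO}[n]$ be the class of languages decidable in linear parallel time with polynomially many processors [Imm99]. It contains NL and uniform NC. Each of its languages is decidable in polynomial time, but the obvious algorithm uses a polynomial amount of space whose exponent depends on the language.

**Hypothesis 1.2.** *There is no constant $c$ such that every language in $\mathrm{FO}[n]$ has a deterministic algorithm that uses polynomial time and, simultaneously, space $O(n^c)$.*

This is closely related to the Slice-wise Polynomial Space Conjecture of Pilipczuk and Wrochna [PW18, BGNS21]. That conjecture says that the longest common subsequence problem for $K$ strings cannot be solved in time $n^{f(K)}$ and space $f(K)n^{O(1)}$. For fixed $K$ the problem is in NL. Hence Hypothesis 1.2 follows from the version of the conjecture that also rules out a separate algorithm for each $K$. The original formulation speaks of one algorithm and a computable $f$.

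**Theorem 1.3.** *Assume Hypothesis 1.2, and let $k\geq 1$.*

*(a) Some domain independent Boolean graph query is in DynFO, but has no program of arity $k$, not even with built-in arithmetic.*

*(b) With built-in arithmetic, some Boolean graph query has a program of arity $k+1$, but none of arity $k$.*

The third result needs neither a hypothesis nor a restriction on programs. It answers the question of Dong and Su for the input arities $3k$ and $k$.

**Theorem 1.4.** *For every $k\ge2$ there is a Boolean query over one $k$-ary relation that has a DynFO program of arity $k$, but none of arity $k-1$, even with arbitrary built-in relations and arbitrary initialisation.*

Its proof also applies to the query ParityExists from [VZ21], which asks whether an odd number of nodes have an incoming edge from a coloured node. For bounded in-degree, unary auxiliary relations and a linear order suffice [VZ21]. In general they do not.

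**Corollary 1.5.** *ParityExists is not in unary DynFO, even with arbitrary built-in relations and arbitrary initialisation.*

These results fall short of an unconditional answer for unrestricted programs on graphs. Theorem 1.1 uses symmetries of the input, which a built-in order destroys. Hypothesis 1.2 implies $\mathrm L\ne\mathrm P$ and is unproven. We also do not decide whether ParityExists is in DynFO.

Several ingredients are borrowed.

- The upper bound of Theorem 1.1 adapts the deletion rule of Dong and Su for acyclic graphs [DS95].
- Its lower bound uses the graphs of Cai, Fürer and Immerman [CFI92], in the spirit of the static arity hierarchies of Grohe [Gro96] and Hella [Hel96].
- Theorem 1.3 uses padding to gain update steps, as in [PI97]. Imhof [Imh96] related the arity of fixed-point logics on ordered structures to questions about time and space.
- Theorem 1.4 follows Dong and Su in treating auxiliary data as help bits. We replace Cai's theorem on help bits [Cai90] by a blockwise form of Smolensky's argument [Smo87].

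**Outline.** Section 2 fixes the setting. Theorems 1.1, 1.3 and 1.4 are proved in Sections 3, 4 and 5, respectively. Section 6 lists open questions.

## 2. Preliminaries and the dynamic setting

Structures are finite and relational, and $[n]=\{1,\dots,n\}$. Graphs are directed and may have loops. A *Boolean query* is a class of structures that is closed under isomorphism. A graph query is *domain independent* if adding isolated nodes never alters its answer.

A *change* inserts one tuple into an input relation or deletes one. The domain stays fixed. A *dynamic program* has finitely many auxiliary relation symbols, including a nullary symbol $\mathrm{Ans}$. For each auxiliary symbol and each kind of change it has a first-order formula. This formula defines the new relation from the old input, the old auxiliary relations and the changed tuple.

Initially all relations are empty. The program *maintains* a query if, after every sequence of changes, $\mathrm{Ans}$ holds exactly when the current input satisfies the query. Its *arity* is the maximal arity of an auxiliary relation.

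Substituting update formulas into each other gives the following standard fact. It also shows that one update can simulate any bounded number of updates.

**Lemma 2.1.** *Fix a program and a finite sequence of kinds of changes. There is a first-order formula, with the changed tuples as free variables, that holds in a state exactly if $\mathrm{Ans}$ holds after these changes are applied to that state.*

A program *with arithmetic* works on a domain $[n]$ and may use the built-in relations $\le$ and BIT, which do not count towards its arity. We use two known facts.

**(A1)** First-order logic with $\le$ and BIT defines addition and multiplication. For fixed $c$, it also defines $\le$ and BIT on $[n^c]$, when these numbers are written as $c$-tuples over $[n]$ [Imm99, Sch05].

**(A2)** A program without built-in relations can maintain $\le$ and BIT on the *activated* elements, that is, those that have occurred in a change so far. These elements are numbered in order of activation [Ete98, DKMSZ18].

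A program without built-in relations is *history independent* if any two change sequences that lead to the same input also lead to the same auxiliary relations.

Our lower bounds allow the program to start from any input structure. With *arbitrary initialisation*, the initial auxiliary relations may depend on this structure in any way. With *invariant initialisation* (compare [GS12, ZS15]), there are no built-in relations, and the initial auxiliary relations must be preserved by all automorphisms of the structure.

History independent programs are a special case of the latter. Indeed, let a change sequence lead to the input $G$ with auxiliary relations $\mathcal A$, and let $\pi$ be an automorphism of $G$. The image of the sequence under $\pi$ leads to $G$ with $\pi(\mathcal A)$. History independence gives $\pi(\mathcal A)=\mathcal A$.

## 3. ThickPath and history independent updates

We want a reachability query on acyclic graphs that is nevertheless defined for all inputs. So we first single out an acyclic part of an arbitrary graph $G=(V,E)$.

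Two distinct nodes are *linked* if there are edges between them in both directions. Let $\mathrm{Lk}(v)$ be the set of nodes linked to $v$. Write $u\prec v$ if $\mathrm{Lk}(u)\subsetneq\mathrm{Lk}(v)$, and $u\preceq v$ if $u\prec v$ or $u=v$. The relation $\prec$ is a first-order definable strict partial order. An edge $(u,v)$ with $u\prec v$ is an *arc*.

Linked nodes are never joined by an arc, since no node is linked to itself. Moreover, changing an edge $(a,b)$ affects only the sets $\mathrm{Lk}(a)$ and $\mathrm{Lk}(b)$. It therefore affects no arc between nodes outside $\{a,b\}$.

A *$K$-path* is a sequence $v_1,\dots,v_m$ with $m>K$ such that $(v_i,v_j)$ is an arc whenever $0<j-i\le K$. Its nodes increase strictly with respect to $\prec$.

Let $k\ge2$ and $K=\lfloor k/2\rfloor$. The query $\mathrm{ThickPath}_k$ asks whether there is a $K$-path $v_1,\dots,v_m$ such that

1. $v_1$ has no incoming arc and $v_m$ has no outgoing arc,
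2. the first $K$ nodes and the last $K$ nodes have loops, and
3. if $k$ is odd, then some node $h$ with a loop has an edge to every $v_i$.

Theorem 1.1 is the combination of Propositions 3.1 and 3.2 below.

### 3.1. Maintaining ThickPath

**Proposition 3.1.** *$\mathrm{ThickPath}_k$ has a history independent program of arity $k$.*

*Proof.* For $X\subseteq V$, define a *step* relation $S_X$ on $K$-tuples. It contains $(\bar x,\bar y)$ if $\bar y=(x_2,\dots,x_K,z)$ for some $z$ such that $x_1,\dots,x_K,z$ is a $K$-path inside $X$. Let $R_X$ be the transitive closure of $S_X$, and let $R_X^*$ be its reflexive and transitive closure. Then $R_X(\bar x,\bar y)$ holds exactly if some $K$-path inside $X$ starts with $\bar x$ and ends with $\bar y$.

For even $k$ the program stores $R_V$. For odd $k$ it stores all tuples $(h,\bar x,\bar y)$ with $R_{X_h}(\bar x,\bar y)$, where $X_h$ is the set of out-neighbours of $h$. In both cases the relation has arity $k$, depends only on the current graph, and is empty for the empty graph. The query answer is first-order definable from it.

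Let $X$ stand for $V$ or $X_h$. We update $R_X$ in two stages when an edge $(a,b)$ changes.

*Removing the nodes $a$ and $b$.* We claim that, in the old graph and for any set $X$, the atom $R_{X\setminus\{a\}}(\bar x,\bar y)$ is equivalent to

$$
\begin{aligned}
&\big(R_X(\bar x,\bar y)\wedge(y_K\prec a\ \vee\ x_1\not\preceq a)\big)\\
&\vee\ \exists\bar p\,\exists\bar q\,\big(R^*_X(\bar x,\bar p)\wedge S_{X\setminus\{a\}}(\bar p,\bar q)\wedge R^*_X(\bar q,\bar y)\wedge p_1\prec a\wedge q_K\not\prec a\big).
\end{aligned}
$$

If the first disjunct holds, no increasing sequence from $x_1$ to $y_K$ contains $a$. If the second holds, concatenate the three parts into a $K$-path. The nodes before $p_1$ are below $a$, and the middle step avoids $a$. No node after $q_K$ equals $a$, because $q_K\not\prec a$. So the path avoids $a$.

Conversely, take a $K$-path from $\bar x$ to $\bar y$ inside $X\setminus\{a\}$. If the first disjunct fails, then $x_1\prec a$ and $y_K\not\prec a$. Hence the path has consecutive nodes $u,v$ with $u\prec a$ and $v\not\prec a$. Any step $(\bar p,\bar q)$ of the path that contains both nodes satisfies the second disjunct. This proves the claim.

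Applying the claim to $a$ and then to $b$, we obtain a first-order definition of $R^-=R_{X\setminus\{a,b\}}$.

*Restoring the nodes $a$ and $b$.* Let $S'$ be the step relation after the change, which is first-order definable. Outside $\{a,b\}$, neither the arcs nor the set $X$ have changed. So $R^-$ is also the transitive closure of the steps in $S'$ that avoid $a$ and $b$.

A $K$-path in the new graph contains each of $a$ and $b$ at most once. At most $2K+2$ of its steps therefore contain one of them, and the other steps form at most $2K+3$ maximal runs. Thus the new relation $R_X$ is

$$\bigcup_{j=1}^{4K+5}(R^-\cup S')^j,$$

where the exponent denotes composition. This is first-order definable. ∎

### 3.2. Inexpressibility results for ThickPath

**Proposition 3.2.** *No program of arity $k-1$ with invariant initialisation maintains $\mathrm{ThickPath}_k$.*

The idea is to construct a graph in which, after $k$ loops are inserted, the answer is a parity condition on the $k$ chosen nodes. The graph has so many automorphisms that invariant relations of arity $k-1$ cannot record this parity. It is also so long that first-order formulas cannot compute it.

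*Proof.* Suppose that there is such a program. By Lemma 2.1, a formula $\varphi(s_1,\dots,s_k)$ gives its answer after loops are inserted at $s_1,\dots,s_k$. Let $q$ be the quantifier rank of $\varphi$, and put $L=2K+2^{q+1}$.

*The base graph.* Define an undirected graph $H$. Its vertices are $1,\dots,L$ and $\infty$, and also $0$ if $k$ is odd. Let $I$ consist of $1,\dots,K$ and $L-K+1,\dots,L$, and also $0$ if $k$ is odd. Thus $|I|=k$. The edges of $H$ are

- $\{i,j\}$ for $i,j\in[L]$ with $0<j-i\le K$,
- $\{i,\infty\}$ for $i\in I$, and
- $\{0,i\}$ for all $i\in[L]$, if $k$ is odd.

Every vertex has degree at least two. We need the following property.

(∗) *If $K<c\le L-K$ and $Y$ is a set of at most $k-1$ vertices other than $c$ and $\infty$, then some path from $c$ to $\infty$ avoids $Y$.*

To see this, for each $r\in[K]$ follow $c,\ c-r,\ c-r-K,\ c-r-2K,\dots$ until a vertex of $[K]$ is reached, and then go to $\infty$. These $K$ paths use different residues modulo $K$. Symmetrically, there are $K$ paths through vertices larger than $c$. For odd $k$ there is also the path $c,0,\infty$. So there are $k$ internally disjoint paths, and $Y$ misses one of them.

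*The input graph.* For every vertex $i\ne\infty$ of $H$, the graph $G$ has a *layer* of nodes $(i,f)$. Here $f$ ranges over the maps from the edges at $i$ to $\mathbb F_2$ whose values sum to $0$. There is an edge from $(i,f)$ to $(j,g)$ if $i<j$, the pair $\{i,j\}$ is an edge of $H$, and $f$ and $g$ agree on this edge.

In addition, $G$ has *marker* nodes $\mu_0,\dots,\mu_L$. The nodes of layer $i\ge1$ are linked to $\mu_1,\dots,\mu_i$. The nodes of layer $0$ are linked to $\mu_0$. There are no further edges.

The arcs of $G$ are exactly the edges between layers in $[L]$. Every node in a layer $2,\dots,L$ has an incoming arc, and every node in a layer $1,\dots,L-1$ has an outgoing arc.

Choose one node $s_i$ in each layer $i\in I$, and insert loops at these nodes. This alters neither links nor arcs. A $K$-path visits consecutive layers, since any $K+1$ consecutive nodes of it lie in increasing layers, and the first and last of them are joined by an arc. By condition 1 it runs from layer $1$ to layer $L$. By condition 2 it uses the chosen nodes in the outer layers. For odd $k$, the node $h$ of condition 3 must be $s_0$, since no other node with a loop has edges to $L$ different layers.

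Consequently, the query holds exactly if the nodes $s_i$ extend to a choice of one node per layer such that all chosen maps agree on shared edges of $H$.

*Shifts.* View a set $z$ of edges of $H$ as a vector over $\mathbb F_2$. Let $\partial z$ be the set of vertices that have odd degree in $z$. For a node $u=(i,f)$ with $i\notin\partial z$, let $u+z$ be obtained by adding to $f$ the restriction of $z$ to the edges at $i$. For a marker $u$, put $u+z=u$.

Wherever it is defined, the map $u\mapsto u+z$ is an involution that preserves edges and non-edges. If $\partial z=\emptyset$, it is an automorphism of $G$. In that case it also preserves the auxiliary relations $\mathcal A$ with which the program is initialised on $G$.

Let $\bar s$ consist of the nodes $(i,0)$ for $i\in I$, where $0$ is the zero map. Inserting loops at $\bar s$ gives a positive instance, as we may choose the zero map in every layer.

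Let $c_0=K+2^q$, and let $z_0$ be the path $\infty,1,2,\dots,c_0$. Inserting loops at $\bar s+z_0$ gives a negative instance. Otherwise the chosen maps would combine into an edge set in which every vertex except $\infty$ has even degree, while $\infty$ has degree one. No such edge set exists.

*The game.* It remains to show that $\varphi$ does not distinguish $\bar s$ from $\bar s+z_0$ in $(G,\mathcal A)$. We give a winning strategy for Duplicator in the $q$-round Ehrenfeucht–Fraïssé game, with these tuples as initial pebbles. When $j$ rounds remain, she has an edge set $z$ and a vertex $c$ such that

- $\partial z=\{c,\infty\}$ and $K+2^j\le c\le L-K-2^j$,
- no pebble lies in a layer $i$ with $|i-c|<2^j$, and
- every pair of pebbles has the form $(u,u+z)$.

Initially this holds for $z_0$ and $c_0$.

Let $j\ge1$, and let Spoiler pick a node $u$ in either structure. If $u$ lies in a layer $i\ge c$, put $c'=c-2^{j-1}$. Otherwise put $c'=c+2^{j-1}$. Obtain $z'$ by adding to $z$ the path through consecutive vertices from $c$ to $c'$. This path has no vertex whose layer contains an old pebble, so the old pairs keep their form. Duplicator answers $u+z'$. The three conditions now hold for $z'$, $c'$ and $j-1$.

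At the end, the pebbles define a map that preserves equality, edges and non-edges. Consider a tuple $\bar u$ of at most $k-1$ pebbled nodes. Let $Y$ be the set of vertices of $H$ whose layers contain one of them, so $c\notin Y$. By (∗), a path $p$ from $c$ to $\infty$ avoids $Y$. Then $\partial(z+p)=\emptyset$ and

$$\bar u+z=\bar u+(z+p).$$

Thus $\bar u+z$ is the image of $\bar u$ under an automorphism of $(G,\mathcal A)$, and the two tuples belong to the same auxiliary relations.

So Duplicator wins. The program gives the same answer for a positive and a negative instance, a contradiction. ∎

## 4. Graph queries and unrestricted updates

We turn to Theorem 1.3. Each step of a dynamic program can perform a round of a large parallel computation, whereas a program of small arity can be simulated in small space. This gives part (a). For part (b) we show that a collapse of two neighbouring levels can be applied repeatedly.

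We use $\mathrm{FO}[n]$ in the following form. A word $w\in\{0,1\}^n$ is a structure on $[n]$ with $\le$, BIT and a unary relation for its ones. An *iteration* has finitely many relation symbols, each with a first-order formula. Starting from empty relations, a round replaces all relations simultaneously by those that their formulas define. The word is accepted if a designated nullary relation holds after $n$ rounds. A language is in $\mathrm{FO}[n]$ if some iteration decides it; see [Imm99] for the correspondence with parallel machines.

### 4.1. Maintaining padded languages

For a graph $G$ and $i\ge1$, let $d_i$ be the number of nodes of out-degree $i$. We say that $G$ *encodes* a word $w$ of length $n\ge1$ if

- the maximal out-degree is $n+1$, and $d_{n+1}\ge3n$, and
- for $i\in[n]$, we have $d_i=0$ if $w_i=0$, and $d_i\ge3n$ if $w_i=1$.

For a language $A$, the query $\mathrm{Pad}_A$ asks whether the graph encodes a word of $A$. It is domain independent and false on graphs without edges.

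Every word $w$ of length $n$ is encoded by a graph $G_w$ with $O(n^2)$ nodes and $O(n^3)$ edges that is computable in logarithmic space. Take $n+1$ target nodes and, for each required out-degree $i$, add $3n$ nodes with edges to the first $i$ targets.

**Lemma 4.1.** *If $A\in\mathrm{FO}[n]$, then $\mathrm{Pad}_A\in\mathrm{DynFO}$.*

*Proof.* By (A2), the activated nodes can serve as numbers. The program maintains all out-degrees and all numbers $d_i$. None of them exceeds the number of activated nodes, and a change alters each of them by at most one.

For every $n$, let $\rho_n\in\{0,1\}^{n+1}$ be the word whose $i$-th bit is $1$ exactly if $d_i\ge2n$. These words are first-order definable from the stored numbers, and they are all zero initially.

For every $n$, the program runs one copy of the iteration for $A$, together with a round counter. The copy uses the first $n$ activated nodes as its domain, and it is indexed by one additional coordinate in each relation. A change is handled as follows.

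- If the change alters $\rho_n$, then copy $n$ is started afresh, with empty relations and counter zero.
- Otherwise, if copy $n$ has been started and has performed fewer than $n$ rounds, it performs one round on the first $n$ bits of $\rho_n$.

When copy $n$ is first started, at least $2n$ nodes are activated, so its domain is available. The program answers yes if the graph encodes a word of some length $n$ and copy $n$ has accepted. Both conditions are first-order.

Suppose the current graph encodes a word $w$ of length $n$. It has more than $n$ edges, so more than $n$ changes have occurred. During the last $n$ changes, each $d_i$ was within $n$ of its current value. For $i\le n+1$, it was therefore at most $n$ throughout if it is now $0$, and at least $2n$ throughout otherwise.

Hence $\rho_n$ was equal to $w1$ before and after each of these changes. This word is nonzero, so copy $n$ was started earlier. Since its last start it has completed $n$ rounds on $w$, and the answer is correct. ∎

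### 4.2. From small arity to small space

**Lemma 4.2.** *Fix a program with arithmetic of arity $k\ge1$. Given a graph on $[N]$, its answer after inserting the edges in lexicographic order can be computed in polynomial time and space $O(N^k)$.*

*Proof.* Store the position of the last inserted edge, the current auxiliary relations, and room for their next version. The current input relation need not be stored, as it is an initial part of the given edge set. A fixed first-order formula can be evaluated in polynomial time with $O(\log N)$ additional space. There are at most $N^2$ updates. ∎

*Proof (of Theorem 1.3(a)).* Suppose that all domain independent Boolean graph queries in DynFO have programs with arithmetic of arity $k$. Let $A\in\mathrm{FO}[n]$. By Lemma 4.1, $\mathrm{Pad}_A$ has such a program.

To decide whether $w\in A$, apply Lemma 4.2 to $G_w$, recomputing its edges from $w$ when needed. This takes polynomial time and space $O(n^{2k})$. The exponent $2k$ does not depend on $A$, which contradicts Hypothesis 1.2. ∎

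**Remark 4.3.** If the Slice-wise Polynomial Space Conjecture holds in the form stated after Hypothesis 1.2, then the ThickPath queries already witness that the hierarchy is infinite.

Given strings $w_1,\dots,w_K$ of total length $n$ and a number $3\le t\le n$, create a node $(j,i,p)$ for each $j\in[t]$, $i\in[K]$ and position $p$ of $w_i$. Put it into layer $(j-1)K+i$, and link the layers to markers as in Section 3.2. Draw an edge from $(j,i,p)$ to $(j',i',p')$ if the layer increases by a number in $[K]$ and the following hold:

- if $j=j'$, the two positions carry the same letter;
- if $i=i'$, then $p<p'$.

Put loops on the nodes of the first $K$ and the last $K$ layers. A witness for $\mathrm{ThickPath}_{2K}$ visits all layers in order, and such witnesses correspond to common subsequences of length $t$. The graph has $O(n^2)$ nodes. By Lemma 4.2, a common bound on the arity of all ThickPath queries would give one polynomial space bound for all $K$.

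### 4.3. Repeating a collapse

In this subsection all programs have arithmetic. Let $Q$ be a domain independent Boolean graph query that is false on graphs without edges. Call $Q$ *sparsely $b$-maintainable* if some program of arity $b$ is correct for $Q$ on all change sequences during which the number of edges never exceeds half the size of the domain.

**Lemma 4.4.** *Let $k,c\ge1$. Suppose that every Boolean graph query with a program of arity $k+1$ also has one of arity $k$. If $Q$ is sparsely $(k+1)c$-maintainable, then it is sparsely $kc$-maintainable.*

*Proof.* Let $\mathcal P$ be a program that witnesses the assumption on $Q$. Define a query $Q'$ as follows. For a graph with $N$ nodes put $n=\lfloor N^{1/c}\rfloor$. The graph satisfies $Q'$ if it has at most $n/2$ edges and satisfies $Q$.

We first maintain $Q'$, under all change sequences, with arity $k+1$. The program stores

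- a set $F\subseteq E$ of *loaded* edges with $|F|=\min(|E|,\lfloor n/2\rfloor)$, and the number $|F|$,
- an injective map $\iota$ from the endpoints of $F$ to $[n]$, and
- a state of $\mathcal P$ for the graph $\iota(F)$ on the domain $[n]$.

The first two items need arity two. Since $n^c\le N$, the relations of $\mathcal P$ can be stored with arity $k+1$, by encoding $c$ elements of $[n]$ as one element of $[N]$. By (A1), the encoding and the number $n$ are first-order definable.

A newly inserted edge is loaded if $|F|<\lfloor n/2\rfloor$. When a loaded edge is deleted, it is unloaded, and $\iota$ releases the endpoints that are no longer incident with $F$. Then the least edge of $E\setminus F$ is loaded, if there is one.

Before an edge is loaded, at most $n-2$ values of $\iota$ are in use, so new endpoints can be given the least free values. Each change causes at most two changes of $\iota(F)$, and this graph never has more than $n/2$ edges. Thus $\mathcal P$ can be simulated, and its answer is correct.

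The program answers yes if $F=E$ and $\mathcal P$ answers yes. This maintains $Q'$, because $Q$ is domain independent and invariant under isomorphism.

By assumption, $Q'$ has a program $\mathcal P'$ of arity $k$. To maintain $Q$ on a domain $[n]$, simulate $\mathcal P'$ on the domain $[n^c]$, with the input graph placed on its first $n$ elements. By (A1) this can be done with arity $kc$. As long as there are at most $n/2$ edges, $Q'$ and $Q$ have the same answer. ∎

*Proof (of Theorem 1.3(b)).* Suppose that arities $k+1$ and $k$ have the same power on Boolean graph queries. Let $A\in\mathrm{FO}[n]$. By Lemma 4.1, $\mathrm{Pad}_A$ is sparsely $b$-maintainable for some $b$.

If $b>k^2$, put $c=\lceil b/(k+1)\rceil$. By Lemma 4.4 we may replace $b$ by

$$kc\le\frac{k(b+k)}{k+1}<b.$$

After finitely many replacements, $\mathrm{Pad}_A$ is sparsely $k^2$-maintainable.

Given a word $w$ of length $n$, add isolated nodes to $G_w$ until there are at least twice as many nodes as edges. The domain then has size $O(n^3)$. Lemma 4.2 decides whether $w\in A$ in polynomial time and space $O(n^{3k^2})$. Again the exponent is independent of $A$, contrary to Hypothesis 1.2. ∎

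The queries used in Lemma 4.4 refer to the size of the domain. So, unlike part (a), part (b) does not provide domain independent queries.

## 5. Input relations of higher arity

Finally we prove Theorem 1.4 and Corollary 1.5. Let $T$ be a relation of arity $k\ge2$. For a $(k-1)$-tuple $\bar x$, let $T[\bar x]=\{z\mid(\bar x,z)\in T\}$. Call an element $u$ *marked* if $(u,\dots,u)\in T$.

The query $q_k$ asks whether there are marked elements $x_1,\dots,x_{k-1},y$ with $y\notin\{x_1,\dots,x_{k-1}\}$ such that

$$|T[\bar x]\cap T[y,\dots,y]|\ \text{ is odd}.$$

For the lower bound we need that small circuits rarely compute many parities correctly at once. The number of parities may be much larger than their length. The lemma is a variation of Smolensky's proof and may be known.

We use the approximation theorem of Razborov and Smolensky [Raz87, Smo87]. For a circuit of depth $d$ and size $S$ with unbounded fan-in, any distribution on its inputs, and any $0<\varepsilon\le1/2$, some polynomial over $\mathbb F_3$ of degree $(O(\log(S/\varepsilon)))^d$ agrees with the circuit with probability at least $1-\varepsilon$.

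**Lemma 5.1.** *Fix constants $c$ and $d$, let $\ell$ be sufficiently large, and let $M\le\ell^c$. Let $C_1,\dots,C_M$ be circuits of depth at most $d$ and size at most $\ell^c$, on $M\ell$ input bits that are split into $M$ blocks of length $\ell$. There are at most $2(3/4)^M2^{M\ell}$ inputs on which every $C_i$ outputs the parity of block $i$.*

*Proof.* Let $B$ be the set of these inputs, and assume that it is nonempty. Apply the approximation theorem to each circuit, with the uniform distribution on $B$ and $\varepsilon=1/(2M)$. Encode bits by $\pm1\in\mathbb F_3$, which is an affine substitution.

We obtain a set $B'\subseteq B$ with $|B'|\ge|B|/2$ and polynomials $p_1,\dots,p_M$ of degree at most $D=(\log\ell)^{O(1)}$. On $B'$, the polynomial $p_i$ equals the product of all variables of block $i$.

Every function $B'\to\mathbb F_3$ is a linear combination of multilinear monomials. Suppose that a monomial contains a set $J$ of more than $(\ell+D)/2$ variables of block $i$. On $B'$, their product equals $p_i$ times the product of the other variables of that block. This expression has degree at most $D+\ell-|J|<|J|$. Substituting it, and reducing squares to $1$, replaces the monomial by monomials of smaller total degree.

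By induction on the total degree, the functions on $B'$ are spanned by the monomials with at most $(\ell+D)/2$ variables from each block. Since $D=o(\sqrt\ell)$, comparing dimensions gives

$$|B'|\le\Bigg(\sum_{j\le(\ell+D)/2}\binom{\ell}{j}\Bigg)^{M}\le\Big(\tfrac34\,2^{\ell}\Big)^M.\qquad∎$$

*Proof (of Theorem 1.4).* For the upper bound, store the $k$-ary relation $P$ of all tuples $(\bar x,y)$ such that $y$ does not occur in $\bar x$ and $|T[\bar x]\cap T[y,\dots,y]|$ is odd. Suppose that a change actually inserts or deletes the tuple $(\bar a,z)$. For $y$ not occurring in $\bar x$, the bit $P(\bar x,y)$ flips exactly if

- $\bar a=\bar x$ and $z\in T[y,\dots,y]$, or
- $\bar a=(y,\dots,y)$ and $z\in T[\bar x]$.

The answer is first-order definable from $P$ and $T$.

For the lower bound, suppose that a program of arity $k-1$ maintains $q_k$. Let $\ell$ be large. The domain is the disjoint union of sets $V_1,\dots,V_{k-1},Z$ of size $\ell^2$ and a set $Y$ of size $\ell$. Partition $Z$ into sets $Z_y$ of size $\ell$, one for each $y\in Y$.

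Consider the relations $T$ that consist of

- all tuples $(y,\dots,y,z)$ with $y\in Y$ and $z\in Z_y$, and
- an arbitrary subset of $V_1\times\dots\times V_{k-1}\times Z$.

The arbitrary subset is described by $M=\ell^{2k-1}$ blocks of $\ell$ bits. There is one block for each $\bar a\in V_1\times\dots\times V_{k-1}$ and $y\in Y$, and it describes $T[\bar a]\cap Z_y$.

No element is marked in such a relation. Now mark $a_1,\dots,a_{k-1}$ and $y$, by $k$ insertions. Any intersection considered by $q_k$ lies inside $Z$, and the only one that can be nonempty is $T[\bar a]\cap Z_y$. So the answer is the parity of the block $(\bar a,y)$.

The domain has $O(\ell^2)$ elements, so the auxiliary relations consist of $s=O(\ell^{2k-2})=O(M/\ell)$ bits. Hence at least $2^{M\ell-s}$ of our relations $T$ are initialised with the same auxiliary relations.

Fix these auxiliary relations and the built-in relations. By Lemma 2.1, for each block, the answer after the corresponding $k$ insertions is computed from the $M\ell$ bits by a circuit of constant depth and size $\ell^{O(1)}$. All $M$ circuits are correct on those $2^{M\ell-s}$ inputs. Lemma 5.1 gives

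$$s\ge M\log_2(4/3)-1,$$

which is false for large $\ell$. ∎

*Proof (of Corollary 1.5).* Use the same domain and the same blocks for $k=2$. The edges from $V_1$ to $Z$ are arbitrary, and each $y\in Y$ has edges to exactly the nodes of $Z\setminus Z_y$. Initially no node is coloured.

Colour $a\in V_1$ and $y\in Y$. The nodes with an edge from a coloured node are then the $\ell(\ell-1)$ nodes of $Z\setminus Z_y$ and the out-neighbours of $a$ in $Z_y$. As $\ell(\ell-1)$ is even, the answer is the parity of the block $(a,y)$. Unary relations hold $O(\ell^2)$ bits while $M=\ell^3$, so the previous argument applies. ∎

## 6. Conclusion

On Boolean graph queries, every further arity adds power to history independent first-order programs. For unrestricted programs, a collapse of the hierarchy would put all of linear parallel time, and in particular NL, into polynomial time with one fixed polynomial space bound. With built-in arithmetic, the collapse of two neighbouring levels already has this consequence. If the input arity may exceed the auxiliary arity by one, no hypothesis is needed.

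The first case that our unconditional methods do not reach is that of binary relations on graphs.

**Open question.** Can one prove unconditionally that some Boolean graph query in DynFO is not in binary DynFO?

**Open question.** Does Hypothesis 1.2 imply strictness at every level for programs without built-in arithmetic?

**Open question.** Can ParityExists be maintained by a history independent program?
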